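\documentclass[11pt,letterpaper]{llncs}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal T}
\newcommand{\str}{\mathit{str}}
\newcommand{\LF}{\mathit{LF}}

\begin{document}
\title{On Locating Paths in Compressed Tries by Cutting Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We give a short proof of Prezza's theorem on locating paths in tries
[SODA 2021]. The theorem states that a trie with $n$ nodes and alphabet size
$\sigma$, whose XBW transform has $r$ runs, can be indexed in
$2n+o(n)+O(r\log n)$ bits so that the pre-order identifiers of the $occ$ nodes
reached by a pattern of length $m$ are reported in $O(m\log\sigma+occ)$ time.
The hard part of the original proof is the evaluation of the function $\phi$
that maps a node to its co-lexicographic successor. We observe that deleting
the last edge of every run and deleting the first edge of every run give
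isomorphic forests, and that $\phi$ is the isomorphism. It follows that the
pre-order identifiers split into at most $4r+2$ intervals, on each of which
$\phi$ adds a constant. Thus $\phi$ is computed by one rank query and one
addition, with no case analysis and no access to the tree.
\end{abstract}

\section{Introduction}

A text index answers \emph{count} and \emph{locate} queries, which ask how many
times and where a pattern occurs. On repetitive texts, the \emph{r-index} of
Gagie, Navarro, and Prezza~\cite{rindex} answers both in space proportional to
the number $r$ of runs in the Burrows-Wheeler transform. It finds one
occurrence, the \emph{toehold}~\cite{toehold}, and obtains the others by
iterating a function $\phi$~\cite{plcp} that moves to a neighboring entry of the
suffix array. This function can be stored in little space because it is a
translation on each of $O(r)$ intervals of text positions.

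Ferragina et al.~\cite{xbw} extended counting to labeled trees with the XBW
transform (XBWT). Prezza~\cite{prezza} defined the runs of the XBWT of a trie and
extended the r-index to this setting, with the bounds stated in the abstract.
His evaluation of $\phi$ walks on the tree. It uses two node colors, two kinds of
samples, searches for colored descendants and ancestors, and seven navigation
operations, combined in four cases. Gagie~\cite{gagie} later gave a concise
r-index for Wheeler graphs. However, its space grows also with the number of
unary paths needed to cover the graph, which on a trie is at least the number of
leaves and can be exponential in $r$. Carfagna and Tosoni~\cite{ct} compare
Prezza's index with entropy-compressed ones for counting. We are not aware of
another proof of his locate bound.

\smallskip\noindent\textbf{Our Contributions}
We prove Prezza's theorem with the same bounds and under the same hypotheses
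(Theorem~\ref{th:main}). The new ingredient is that, in pre-order, $\phi$ is a
translation on each of $O(r)$ intervals, exactly as it is on strings
(Lemma~\ref{lem:jumps}). The proof takes two paragraphs and replaces all of the
machinery listed above. The only tree operation left in the index is moving to
the $k$-th child, which is needed only to find the first occurrence.

Several ideas come from earlier work. Prezza proved that equally labeled edges
preserve co-lexicographic adjacency, and used this fact to shift paths and
subtrees~\cite{prezza}; we apply it to a whole forest at once. The fact that
deleting an edge cuts a tree traversal in only two places is familiar from
Euler-tour trees~\cite{hk}. Our toehold step is a streamlined version of
Prezza's, including his use of a wavelet tree on run boundaries. We prove
everything we need, except for three standard data structures recalled in
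Section~\ref{sec:def}.

\section{Definitions}\label{sec:def}

Let $\T$ be a trie with $n\ge2$ nodes over the alphabet
$\Sigma=\{1,\dots,\sigma\}$. As in~\cite{prezza}, the smallest character, written
$\#$, labels no edge, and every other character labels some edge. Siblings are
sorted by label, and \emph{a node is its pre-order number}, so the root is $1$.
We use two properties of this numbering.
\begin{itemize}
\item[(P1)] A node and its descendants form an interval of integers.
\item[(P2)] The nodes in the subtree of a node $v$ are numbered in the
lexicographic order of the strings that lead to them from $v$.
\end{itemize}
Let $\str(x)$ be $\#$ followed by the labels on the path from the root to $x$.
Node $x$ is an \emph{occurrence} of $P$, or is \emph{reached by} $P$, if $P$ is a
suffix of $\str(x)$. Let $u_1,\dots,u_n$ be the nodes sorted
\emph{co-lexicographically}, that is, by comparing the strings $\str(x)$ from
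right to left. Define the permutation $\phi$ of $[1,n]$ by $\phi(u_i)=u_{i+1}$
for $i<n$ and $\phi(u_n)=u_1$.

The model is the word RAM with $\Theta(\log n)$-bit words. We use the following
structures.
\begin{itemize}
\item[(D1)] \emph{Sparse rank.} A multiset of $t\le n$ integers from $[1,n]$ can
be stored in $O(t\log n)+o(n)$ bits so that its elements $\le i$ are counted in
$O(1)$ time. Indeed, Raman et al.~\cite{rrr} store a bitvector of length $N$ with
$t$ ones in $\log_2\binom Nt+o(N)$ bits, with constant-time rank and select on
both bit values. Write the multiplicities of $1,\dots,n$ in unary, ending each
with a zero; the count is then $\mathit{select}_0(i)-i$.
\item[(D2)] \emph{Wavelet trees}~\cite{ggv,wt}. A string of length $t\le n$ over
$\Sigma$ can be stored in $O(t\log\sigma+\sigma\log n)+o(n)$ bits so that the
characters $\le c$ in a given prefix are counted in $O(\log\sigma)$ time.
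\item[(D3)] \emph{Succinct trees}~\cite{ns}. An ordered tree with $n$ nodes can be
stored in $2n+o(n)$ bits so that $\mathit{child}(x,k)$, the pre-order number of
the $k$-th child of pre-order node $x$, is returned in $O(1)$ time.
\end{itemize}

\section{Cutting the Runs of the XBWT}\label{sec:cut}

The XBWT lists the outgoing labels of $u_1,\dots,u_n$. We view it as a set of
pairs: the edge labeled $c$ that leaves $u_i$, if it exists, is written $(c,i)$.
All pairs, whether or not they are edges, are compared first by $c$ and then by
$i$. The basic property of the transform is the following.

\begin{lemma}[\cite{xbw}]\label{lem:order}
The $j$-th smallest edge enters $u_{j+1}$.
\end{lemma}
\begin{proof}
The root is $u_1$, since only its string ends with $\#$. Edge $(c,i)$ enters the
node with string $\str(u_i)\,c$, and such strings compare co-lexicographically
first by $c$ and then by $i$. \qed
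\end{proof}

\begin{definition}[\cite{prezza}]
A \emph{run} is a maximal sequence of edges $(c,s),(c,s+1),\dots,(c,e)$. The
number of runs is $r$.
\end{definition}

The last edges of the runs are the \emph{run breaks} of~\cite{prezza}. The runs
split the sorted list of edges into consecutive segments, which we number
$1,\dots,r$. Note that $\sigma-1\le r\le n-1$.

Let $A$ be the forest obtained from $\T$ by deleting the \emph{last} edge of every
run, and let $B$ be the forest obtained from $\T$ by deleting the \emph{first}
edge of every run. Both keep all $n$ nodes, numbered as in $\T$. See
Figure~\ref{fig:ex} for an example.

\begin{lemma}\label{lem:iso}
The function $\phi$ maps each component of $A$ onto a component of $B$, and is
increasing on it.
\end{lemma}
\begin{proof}
The map $(c,i)\mapsto(c,i+1)$ is a bijection from the edges of $A$ to the edges
of $B$. These two edges are consecutive in the sorted list. By
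Lemma~\ref{lem:order}, if the former goes from $u_i$ to $u_j$, then the latter
goes from $u_{i+1}$ to $u_{j+1}$. Hence $\phi$ is an isomorphism from $A$ to $B$
that preserves the directions and labels of edges. In particular, it preserves
the string leading to each node from the root of its component. By (P2), these
strings determine the order of the nodes in the component. \qed
\end{proof}

We call $x\in[1,n]$ a \emph{jump} if $x=1$ or $\phi(x)\ne\phi(x-1)+1$.

\begin{lemma}\label{lem:jumps}
There are at most $4r+2$ jumps.
\end{lemma}
\begin{proof}
Call $x$ an \emph{entry} of a forest if $x=1$ or if $x-1$ and $x$ lie in different
components. In the latter case, some deleted edge separates $x-1$ from $x$ in
$\T$. By (P1), the nodes below that edge form an interval $[y,z]$, so $x=y$ or
$x=z+1$. Therefore $A$ and $B$ have at most $2r+1$ entries each.

Suppose that $x$ is not an entry of $A$ and $\phi(x)$ is not an entry of $B$. This
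excludes at most $4r+2$ values of $x$. Then $x-1$ is the predecessor of $x$ in its
component of $A$, and $\phi(x)-1$ is the predecessor of $\phi(x)$ in its component
of $B$. By Lemma~\ref{lem:iso}, $\phi(x-1)=\phi(x)-1$, so $x$ is not a jump. \qed
\end{proof}

\begin{figure}[t]
\centering
\setlength{\tabcolsep}{7pt}
\begin{tabular}{|r|cc|cc|c|c|cc|}\hline
node $x$    & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\
$\str(x)$   & \# & \#a & \#aa & \#aab & \#ab & \#ac & \#b & \#c\\
co-lex rank & 1 & 2 & 3 & 6 & 5 & 8 & 4 & 7\\\hline
$\phi(x)$   & 2 & 3 & 7 & 8 & 4 & 1 & 5 & 6\\
$\phi(x)-x$ & 1 & 1 & 4 & 4 & $-1$ & $-5$ & $-2$ & $-2$\\\hline
\end{tabular}
\caption{A trie with $r=3$ runs: $(\mathrm a,1),(\mathrm a,2)$;
$(\mathrm b,1),(\mathrm b,2),(\mathrm b,3)$; and $(\mathrm c,1),(\mathrm c,2)$.
Apart from isolated nodes, $A$ has the single component $\{1,2,5,7,8\}$ and $B$
has the single component $\{2,3,4,5,6\}$. The function $\phi$ maps the first onto
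the second in increasing order. The jumps are $1,3,5,6,7$.}\label{fig:ex}
\end{figure}

\section{Locating Paths}\label{sec:locate}

Following~\cite{prezza}, we answer a query in two steps. The \textbf{Toehold} step
finds the co-lexicographic range of the occurrences and the first node in it. The
\textbf{Climb} step lists the others by applying $\phi$. The first step uses two
operations on runs.
\begin{enumerate}
\item \texttt{Child rank} $\mathit{cr}(c,i)$, for $1\le i\le n$: the number of
edges that leave $u_i$ with a label $\le c$.
\item \texttt{Next run} $\mathit{nr}(c,i)$, for $1\le i\le n+1$: the number of the
first run whose last edge is $\ge(c,i)$, or $r+1$ if there is no such run.
\end{enumerate}
The next two lemmas are proved in Appendices~\ref{app:ops} and~\ref{app:toehold}.

\begin{lemma}\label{lem:ops}
Both operations can be answered in $O(\log\sigma)$ time using $O(r\log n)+o(n)$
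bits.
\end{lemma}

\begin{lemma}[Toehold]\label{lem:toehold}
The occurrences of any $P\in\Sigma^m$ are $u_\ell,\dots,u_{h-1}$ for some
$\ell\le h$. Using $2n+o(n)+O(r\log n)$ bits, in $O(m\log\sigma)$ time we can
either find $\ell$, $h$, and $u_\ell$, or report that $P$ does not occur.
\end{lemma}

The second step is immediate from Section~\ref{sec:cut}.

\begin{lemma}[Climb]\label{lem:climb}
The function $\phi$ can be evaluated in $O(1)$ time using $O(r\log n)+o(n)$ bits.
\end{lemma}
\begin{proof}
Store the jumps $1=x_1<\dots<x_t$ with (D1), and the values
$\delta_k=\phi(x_k)-x_k$ in an array. By Lemma~\ref{lem:jumps}, $t\le4r+2$. The
difference $\phi(x)-x$ changes only at jumps, so $\phi(x)=x+\delta_k$, where $k$ is
the number of jumps $\le x$. \qed
\end{proof}

This gives the main theorem of~\cite{prezza}.

\begin{theorem}\label{th:main}
Every trie with $n$ nodes and $r$ XBWT runs has an index of $2n+o(n)+O(r\log n)$
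bits that, given $P\in\Sigma^m$, reports the pre-order identifiers of the $occ$
nodes reached by $P$ in $O(m\log\sigma+occ)$ time.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:toehold}. If $P$ occurs, report $u_\ell$, and then obtain
$u_{\ell+1},\dots,u_{h-1}$ by $occ-1$ applications of Lemma~\ref{lem:climb}. \qed
\end{proof}

Prezza asked whether the index can be reduced to $O(r)$ words overall. We do not
settle this question, but the Climb step is no longer an obstacle: binary search
on the jumps evaluates $\phi$ in $O(r)$ words and $O(\log(r+1))$ time. The $2n$
bits of topology now serve only to answer at most $m$ $\mathit{child}$ queries
during the Toehold step.

\appendix

\section{Proof of Lemma~\ref{lem:ops}}\label{app:ops}

\paragraph{\textbf{Claim}.} Operations $\mathit{cr}$ and $\mathit{nr}$ can be
answered in $O(\log\sigma)$ time using $O(r\log n)+o(n)$ bits.

\paragraph{\textbf{Proof}.} Let $S(c,i)$ be the number of runs whose first edge
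$(b,j)$ has $b\le c$ and $j\le i$. Define $E(c,i)$ in the same way for last edges.
Both are zero if $c=0$ or $i=0$.

To compute $S$, sort the $r$ first edges $(b,j)$ by $j$. Store their positions $j$
with (D1) and the string of their labels $b$ with (D2). One query to (D1) gives
the length of the prefix in which $j\le i$, and one query to (D2) counts the labels
$\le c$ in that prefix. Treat $E$ likewise. Since $\sigma\le r+1\le n$, these
structures are within the claimed bounds. Finally,
\begin{align*}
\mathit{cr}(c,i)&=S(c,i)-E(c,i-1),\\
\mathit{nr}(c,i)&=1+E(c-1,n)+\bigl(E(c,i-1)-E(c-1,i-1)\bigr).
\end{align*}
The first line counts the runs with label $\le c$ that have started by position $i$
and have not ended before it. The second adds one to the number of runs whose last
edge is smaller than $(c,i)$: those with a label smaller than $c$, and those with
label $c$ that end before position $i$. \qed

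\section{Proof of Lemma~\ref{lem:toehold}}\label{app:toehold}

\paragraph{\textbf{Claim}.} The occurrences of any $P\in\Sigma^m$ are
$u_\ell,\dots,u_{h-1}$ for some $\ell\le h$. Using $2n+o(n)+O(r\log n)$ bits, in
$O(m\log\sigma)$ time we can either find $\ell$, $h$, and $u_\ell$, or report that
$P$ does not occur.

\paragraph{\textbf{Proof}.} Store the topology with (D3), and the structure of
Lemma~\ref{lem:ops}. For each run $k$, store its first edge $(c_k,s_k)$, the
co-lexicographic rank $f_k$ of the node entered by that edge, and the node
$u_{f_k}$ itself. Add the sentinel $(c_{r+1},s_{r+1})=(\sigma+1,1)$ with
$f_{r+1}=n+1$. The total space is as claimed.

For $1\le i\le n+1$, let $\LF(c,i)$ be $2$ plus the number of edges smaller than
$(c,i)$. By Lemma~\ref{lem:order}, the smallest edge $\ge(c,i)$, if any, enters
$u_{\LF(c,i)}$. We compute $\LF(c,i)$ from $k=\mathit{nr}(c,i)$.
\begin{itemize}
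\item[(a)] If $(c_k,s_k)\le(c,i)$, then $(c,i)$ is an edge of run $k$, and
$\LF(c,i)=f_k+i-s_k$.
\item[(b)] Otherwise, the edges smaller than $(c,i)$ are exactly those of runs
$1,\dots,k-1$, and $\LF(c,i)=f_k$.
\end{itemize}

Read $P$ from left to right, maintaining the range $[\ell,h)$ of the prefix $Q$
read so far and the node $u_\ell$. Begin with the empty prefix, the range
$[1,n+1)$, and $u_1=1$. (If $P$ starts with $\#$, begin instead with $Q=\#$, the
range $[1,2)$, and $u_1=1$.)

Let $c$ be the next character. The occurrences of $Qc$ are the nodes entered by
the edges $(c,i)$ with $\ell\le i<h$. By Lemma~\ref{lem:order}, they form the range
\[
[\ell',h')=[\LF(c,\ell),\LF(c,h)).
\]
If this range is empty, then $P$ does not occur and we stop. Otherwise, we find
$u_{\ell'}$ according to the case that applied to $\LF(c,\ell)$. In case (a), edge
$(c,\ell)$ enters $u_{\ell'}$, so
$u_{\ell'}=\mathit{child}(u_\ell,\mathit{cr}(c,\ell))$. In case (b), $u_{\ell'}$ is
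the stored node $u_{f_k}$. Each character costs $O(\log\sigma)$ time. \qed

\end{document}
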